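\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Es}{\mathbb E^\sharp}
\newcommand{\Prob}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\good}{\mathcal G}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dv}{div}
\title{A short proof of quantum unique ergodicity\\ for 1-d Gaussian band matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

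\begin{document}
\maketitle

\begin{abstract}
We consider the complex Gaussian band matrix made of $n$ blocks of size $W$
on a ring. Ghosal and Remy recently proved that a bulk eigenvector of
prescribed rank satisfies quantum unique ergodicity with mean-square error
$O(n/W)$, and hence whenever $W^2\gg N=nW$. We give a short, self-contained
proof of this theorem. It rests on the Kac--Rice formula and integration by
parts, and it needs no local law, no rigidity estimate and no eigenvector
dynamics. It also gives more: when $n/W$ is below a small constant, the mass
of each single block has relative variance $O(n/W)$. The main step is a
discrete Fick law for the block masses.
\end{abstract}

\section{Introduction}\label{sec:intro}

Random band matrices are a standard model for the transition between
localized and extended states that goes back to Anderson~\cite{And58}. For a
one-dimensional matrix of size $N$ and band width $W$, the transition in the
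bulk was predicted to occur at $W^2\asymp N$~\cite{CMI90,FM91}. Above this
threshold each eigenvector should give every region a mass proportional to
its size. This property is called quantum unique ergodicity (QUE).

Yau and Yin~\cite{YY} and Erd\H{o}s and Riabov~\cite{ER} proved QUE for
$W^2\ge N^{1+\varepsilon}$. On the other side, Drogin~\cite{Drogin} proved
localization on the scale $W^2$ for a class of real band matrices. For the
Gaussian block ring, Ghosal and Remy~\cite{GR} obtained QUE under the sole
condition $W^2/N\to\infty$, at every deterministic bulk rank. Their argument
takes eight sections and relies on several deep results about deformed
random matrices. The goal of this paper is to prove their QUE theorem by
elementary Gaussian calculus.

We define the model in Subsection~\ref{subsec:model} and state the results in
Subsection~\ref{subsec:main}. Subsections~\ref{subsec:comparison}
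and~\ref{subsec:ideas} discuss earlier work and the method.
Section~\ref{sec:inputs} collects the tools, and
Sections~\ref{sec:apriori}--\ref{sec:fick} carry out the four steps of the
proof.

\subsection{The model and its observables}\label{subsec:model}

Let $0<b<1/2$, $c=1-2b$, $n\ge4$, $W\ge1$ and $N=nW$. Split $\C^N$ into
blocks of dimension $W$ indexed by $k\in\Z/n\Z$, and let $P_k$ project onto
block $k$. Define the $n\times n$ matrix
\[
 S_{kj}=c\,\one_{j=k}+b\,\one_{j=k+1}+b\,\one_{j=k-1}.
\]
The random matrix $H$ is Hermitian, with independent centered Gaussian
entries on and above the diagonal. They are real on the diagonal and
circular off it, and an entry in block $(k,j)$ has variance $S_{kj}/W$.

Let $\lambda_1<\dots<\lambda_N$ be the eigenvalues and $\psi_\alpha$ the unit
eigenvectors. The index $\alpha$ is the \emph{rank}. The block masses and the
QUE statistic of a deterministic test $a\in\R^N$ are
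\[
 p_{\alpha k}=\norm{P_k\psi_\alpha}^2,\qquad
 \mathcal Q_\alpha(a)=\E\Bigl|\sum_xa_x\bigl(|\psi_\alpha(x)|^2-N^{-1}\bigr)\Bigr|^2 .
\]

\subsection{Main results}\label{subsec:main}

\begin{theorem}[QUE at a prescribed rank]\label{thm:que}
For $b,\vartheta\in(0,1/2)$ there is $C<\infty$ such that
\[
 \mathcal Q_\alpha(a)\le C\,\frac nW
\]
for all $n\ge4$ and $W\ge1$, all ranks with
$\vartheta\le\alpha/N\le1-\vartheta$, and all tests with $\norm a_\infty\le1$.
\end{theorem}

This contains \cite[Theorem 1.1]{GR}, where the bound is
$C[n/W+(n/W)^{3/2}]+(W+1)^{-1}$ for $4\le n\le TW$ and fixed $T$. We deduce
it from an estimate for one block.

\begin{theorem}[Mass of a single block]\label{thm:block}
For $b,\vartheta\in(0,1/2)$ there are $\tau_0>0$ and $C<\infty$ such that,
for $4\le n\le\tau_0W$, $\vartheta\le\alpha/N\le1-\vartheta$ and every $k$,
\[
 \E\,(np_{\alpha k}-1)^2\le C\,\frac nW .
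\]
\end{theorem}

\begin{remark}[Scope]
Theorems 1.2 and 1.3 of \cite{GR} concern a different question, the limit
law when $n/W\to\tau\in(0,\infty)$. We do not reprove them.
\end{remark}

\subsection{Comparison with earlier results}\label{subsec:comparison}

\paragraph{The proof of Ghosal and Remy.}
In \cite[Sections 4--11]{GR} the mass difference of two adjacent blocks is
compared with a random center that depends on the rest of the ring. Bounding
this center takes a trace law along the chain with error $O(1/W)$, a location
estimate for $\lambda_\alpha$, and a transfer to the random energy. The
comparison itself uses the eigenvector moment flow, local laws and
eigenvector estimates for deformed matrices, and log-concavity of a spectral
law. We use none of these. We work with an observable whose center is
identically zero, and we obtain the one microscopic estimate we need from an
exact identity.

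We keep four ideas from \cite{GR}, and prove each in the form we need:
\begin{enumerate}
\item exposing a GUE matrix on two blocks, weighting by their mass, and
integrating by parts in the direction of the eigenvector
(Subsections~\ref{subsec:pair} and~\ref{subsec:stein});
\item integrating out one row at the price of neighbouring ranks
(Lemma~\ref{lem:row});
\item a divergence bound for a ratio of norms (Lemma~\ref{lem:ratio});
\item passing from blocks to sites by unitary invariance.
\end{enumerate}
Lemma~\ref{lem:gap} was suggested by the real loop equation of
\cite[Section 10]{GR}, which is approximate and is derived there from local
laws.

\paragraph{Kac--Rice formulas for eigenvectors.}
Such formulas were developed by Fyodorov~\cite{Fyo}, and a Hermitian version
is used by Fyodorov, Shcherbina and Shcherbina~\cite{FSS}. Han~\cite{Han}
applies one to the non-Hermitian block ring. He finds an explicit action for
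the block masses and proves QUE for $W^2/N\to\infty$ at a fixed spectral
parameter. Section~\ref{sec:apriori} starts from the analogous Hermitian
computation. The determinant duality used there is classical; see
\cite{BH,Shc}.

\subsection{Proof ideas}\label{subsec:ideas}

Let $E=\lambda_\alpha$ and $p_k=p_{\alpha k}$. The relative increments of $p$
have size $W^{-1/2}$. The task is to show that they add up like the steps of
a random walk.

\emph{Step 1: a rough bound.} The Kac--Rice density of an eigenpair is an
explicit Gaussian factor times a squared determinant. The Gaussian factor is
largest, to exponential order, at the flat profile, and a second moment
bounds the determinant. Hence neighbouring masses are within a factor
$e^{\delta}$, and a few local statistics are within $\delta$ of their typical
values. Here $\delta$ is just a small constant.

\emph{Step 2: the determinant.} Expose a GUE matrix $G$ on two adjacent
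blocks. The eigenvalue equation becomes $(K+G)v=0$, where $K$ is a Schur
complement. Every integration by parts now produces an entry of the inverse
of $K+G$ on $v^\perp$. An exact identity shows that these entries are bounded
in $L^2$ once a certain statistic $w$ of $Gv$ is bounded below with high
probability. Step~1 gives this bound.

\emph{Step 3: a flux with no center.} There is a complex number $\zeta$,
computed from $Gv$ alone, such that $(K-\zeta)v$ obeys the integration by
parts formula of an isotropic Gaussian vector, up to the error controlled in
Step~2. So its masses on the two blocks agree on average, whatever $K$ is.
Since $(K-\zeta)v=-(G+\zeta)v$, their difference is a local observable.

\emph{Step 4: Fick's law.} After a finite-range averaging, this observable
equals, to first order, a positive definite operator applied to
$p_k-p_{k+1}$. Testing against the increments of $p$ bounds the quadratic
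errors. Testing against the partial sums of $p-1/n$ gives
Theorem~\ref{thm:block}.

\section{Notation and inputs}\label{sec:inputs}

This section sets the conventions, attaches coordinates to an eigenpair, and
states the Kac--Rice formula.

\subsection{Conventions}

Constants $C,\gamma>0$ depend only on $b$ and $\vartheta$. Until the final
proof we assume $4\le n\le\tau_0W$. We fix a small $\delta>0$ in
Sections~\ref{sec:score} and~\ref{sec:fick}, and choose $\tau_0\le1$ after
$\delta$. As $W\ge4/\tau_0$, we may take $W$ as large as we wish.

An event is \emph{rare} if its probability is $O(W^{-q})$ for every $q$. If a
variable has a second moment polynomial in $W$, a rare event contributes at
most $1/W$ to its mean for large $W$. We discard such contributions without
comment. In particular, $C$ and $\gamma$ never depend on $\delta$.

We use Gaussian concentration, Bernstein's inequality, and the standard tail
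bound for the norm of a Gaussian block; see \cite{Ver}. If $G$ is a GUE matrix
with entry variance $t$, and $F$ is locally Lipschitz with polynomially
bounded gradient, then
\begin{equation}\label{eq:ibp}
 \E[G_{xy}F]=t\,\E[\partial F/\partial G_{yx}].
\end{equation}
We write $N_-(A)$ for the number of negative eigenvalues of $A$.

\begin{lemma}\label{lem:bulk}
There is $\kappa=\kappa(\vartheta)\in(0,1)$ such that
$\{|\lambda_\beta|>2-\kappa\}$ is rare, uniformly for
$\vartheta/2\le\beta/N\le1-\vartheta/2$.
\end{lemma}

\begin{proof}
The entry variances are at most $1/W$ and sum to one in each row. By Wick's
formula, each moment of the mean spectral measure is within $O(1/W)$ of the
semicircle moment. Choose $\kappa$ so that $[2-2\kappa,2]$ has semicircle mass
less than $\vartheta/4$. Then, for large $W$, the median of $\lambda_\beta$
has modulus at most $2-2\kappa$. Finally, $\lambda_\beta$ is a
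$CW^{-1/2}$-Lipschitz function of standard Gaussian variables.
\end{proof}

\subsection{Coordinates of an eigenpair}

Almost surely the spectrum of $H$ is simple, and $H$ shares no eigenvalue
with a minor obtained by deleting one block or two adjacent blocks. Indeed,
the discriminant and these resultants are polynomials in the entries. They
are nonzero at a generic Jacobi matrix in which the deleted sites come last.
In particular, no eigenvector vanishes on a block.

For a unit vector $\psi$ that vanishes on no block, write
$P_k\psi=\rho_ke_k$ with $\rho_k>0$ and $\norm{e_k}=1$. Put
\[
 p_k=\rho_k^2,\qquad \sigma=Sp,\qquad r_k=\sigma_k/p_k,\qquad
 g_k=\log(p_{k+1}/p_k).
\]
Decompose $P_kHe_j=T_{kj}e_k+x_{kj}$ with $x_{kj}\perp e_k$. Then $T$ is an
$n\times n$ Hermitian matrix, and $H\psi=E\psi$ is equivalent to
\begin{equation}\label{eq:eigen}
 T\rho=E\rho,\qquad \sum_j\rho_jx_{kj}=0\quad\text{for all }k.
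\end{equation}
For $j,l\in\{k-1,k,k+1\}$ set
\[
 \Xi_k^{jl}=x_{kj}^*x_{kl}-S_{kj}\one_{j=l}+\frac{S_{kj}S_{kl}\rho_j\rho_l}{\sigma_k}.
\]
The \emph{local error} of the eigenpair at block $k$ is
\[
 \epsilon_k=|g_{k-1}|+|g_k|+\sum_j|T_{kj}-ES_{kj}|+\sum_{j,l}|\Xi_k^{jl}| .
\]

\subsection{The Kac--Rice formula}

We represent points of $\C P^{d-1}$ by unit vectors $v$. The measure $dv$ is
the Fubini--Study volume, of total mass $\pi^{d-1}/(d-1)!$.

\begin{lemma}\label{lem:KR}
Let $G$ be a centered Gaussian Hermitian $d\times d$ matrix. Let $K(E)$ be a
deterministic smooth Hermitian family on an open subset of $\R$, with
$K'\prec0$. Suppose that $Gv$ has a density $\mathfrak p_v$ on
$\R v\oplus v^\perp$ for all $v$ in an open set $\mathcal O\subset\C P^{d-1}$.
Let $M$ be the compression of $K(E)+G$ to $v^\perp$. For measurable $F\ge0$,
\[
 \E\sum F(G,E,v)=\int dE\int_{\mathcal O}dv\;|v^*K'v|\,\mathfrak p_v(-Kv)\,
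 \E\bigl[\det(M)^2F\bigm|Gv=-Kv\bigr].
\]
The sum runs over all $(E,v)$ with $v\in\mathcal O$ and $\ker(K(E)+G)=\C v$.
\end{lemma}

\begin{proof}
This is the Kac--Rice formula \cite[Chapter 6]{AW} for the zeros of
$(E,v)\mapsto(K(E)+G)v$. The map $G\mapsto Gv$ is linear and onto, so the
solutions $(G,E,v)$ form a manifold. The formula results from integrating
over it in two ways with the coarea formula, so $F$ need only be measurable.
At a zero, the differential in $(E,v)$ sends
$(\dot E,\dot v)\in\R\oplus v^\perp$ to $K'v\,\dot E+M\dot v$. It is block
triangular, with real Jacobian $|v^*K'v|\det(M)^2$.
\end{proof}

\section{A rough bound on the local errors}\label{sec:apriori}

In this section we show that the local errors of all bulk eigenpairs are
small. Subsection~\ref{subsec:det} bounds the determinant in the Kac--Rice
formula, and Subsection~\ref{subsec:action} treats the Gaussian factor.

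\begin{theorem}\label{thm:apriori}
For every $\delta>0$ there is $\tau_0>0$ such that, for $n\le\tau_0W$ and
outside a rare event, every eigenpair of $H$ with $|E|\le2-\kappa$ satisfies
$\max_k\epsilon_k\le\delta$.
\end{theorem}

\subsection{The characteristic polynomial}\label{subsec:det}

\begin{lemma}\label{lem:det}
Let $\Delta(z)=\det(z-H)\,e^{-N(z^2/4-1/2)}$. Then
$\E\max_{E\in[-2,2]}|\Delta'(E)|^2\le C^nN^7$.
\end{lemma}

\begin{proof}
By Cauchy's estimate on discs of radius $1/N$, it suffices to show
$\E|\Delta(z)|^2\le C^nN^4$ for $z=E+i\eta$ with $|\eta|\le1/N$.

Let $A_k,B_k,B_k'$ be independent $2\times2$ GUE matrices with entry
variances $c/W$, $b/W$, $b/W$. Put
\[
 Y_k=A_k+\frac{B_k+B_{k-1}}{\sqrt2}+i\,\frac{B'_k-B'_{k-1}}{\sqrt2},
 \qquad Z=\diag(z,\bar z).
\]
Then $\E[\Tr(Y_jX)\Tr(Y_kX')]=W^{-1}S_{jk}\Tr XX'$ for all $X,X'$. It follows
that
\begin{equation}\label{eq:duality}
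 \E|\det(z-H)|^2=\E\prod_k\det(Z+iY_k)^W .
\end{equation}
To see this, write the determinants on both sides as Grassmann integrals in
variables $\chi_{ax},\bar\chi_{ax}$, where $a\in\{1,2\}$ and $x$ is a site.
Let $X_k$ be the $2\times2$ matrix with entries $\sum_x\bar\chi_{ax}\chi_{a'x}$,
summed over block $k$. Averaging over $H$ and averaging over $Y$ give the
same factor $\exp(-\frac1{2W}\sum_{j,k}S_{jk}\Tr X_jX_k)$.

In \eqref{eq:duality} shift the contours by $A_k\mapsto A_k+icE/2$ and
$B_k\mapsto B_k+ibE/\sqrt2$. This replaces $Z$ by $Z-E/2$ and multiplies the
modulus of the Gaussian density by $e^{NE^2/4}$. Let $\theta=1-1/N$. The
inequality $x\le e^{x-1}$ gives
$|\det X|\le\theta^{-1}\exp(\frac\theta2\norm X_\HS^2-1)$ for $2\times2$
matrices. Since $\sum_k\Im\Tr Y_k=0$,
\[
 \theta\sum_k\norm{Z-E/2+iY_k}_\HS^2
 \le\frac{nE^2}2+(1-N^{-2})\sum_k\norm{Y_k}_\HS^2+2nN\eta^2 .
\]
Therefore
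\[
 \E|\Delta(z)|^2\le C\,\E\exp\Bigl(\frac W2(1-N^{-2})\sum_k\norm{Y_k}_\HS^2\Bigr).
\]
Put $\omega_m=b(1-\cos(2\pi m/n))$ for $0\le m<n$. The real covariance of
$\sqrt W\,Y$ has eigenvalues $1-\omega_m$ and $\omega_m$, each four times. As
$\omega_0=0$ and $1-\omega_m\ge c$, the last expectation is at most
$N^4\prod_{m\ne0}(c\,\omega_m)^{-2}$. This is at most $C^nN^4$, because
$\prod_{m\ne0}(2\omega_m/b)=n^2$.
\end{proof}

\subsection{The flat profile is optimal}\label{subsec:action}

Write $\mathsf r=\diag(r_k)$ and $\mathcal E=\sum_k\log r_k$, and let $\one$
be the vector of ones.

\begin{lemma}\label{lem:action}
For every positive vector $p$ we have $\mathsf r+S\succeq2c$ and
\begin{align}
 \mathcal E&\ge\tfrac12\sum_k\log\bigl(1+4bc(\cosh g_k-1)\bigr),\label{eq:coercive}\\
 \mathcal E+4\,\one^T(\mathsf r+S)^{-1}\one&\ge2n.\label{eq:variational}
\end{align}
\end{lemma}

\begin{proof}
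The number $r_k$ is the average of $c+2be^{g_k}$ and $c+2be^{-g_{k-1}}$.
Concavity of the logarithm gives \eqref{eq:coercive}.

Since $(\mathsf r-S)p=0$, the Perron--Frobenius theorem shows that $r$ lies in
the closed set $\mathcal C=\{r:\mathsf r\succeq S\}$. On $\mathcal C$ we have
$r_k\ge c$ and, for real $x$ and with $|x|$ taken entrywise,
\[
 x^T(\mathsf r+S)x\ge|x|^T(\mathsf r-S)|x|+2c\norm x^2\ge2c\norm x^2 .
\]
The left side of \eqref{eq:variational} tends to infinity with $r$, so it has
a minimizer $r\in\mathcal C$. It suffices to show that $r=\one$.

Let $\mu\ge0$ be the least eigenvalue of $\mathsf r-S$. It is simple, with a
positive unit eigenvector $q$, and $\partial\mu/\partial r_k=q_k^2$. Put
$\nu=2(\mathsf r+S)^{-1}\one$. The Lagrange condition for the constraint
$\mu\ge0$ reads
\[
 1/r_k-\nu_k^2=y^2q_k^2,\qquad\text{for some }y\ge0\text{ with }y\mu=0 .
\]
So $m=\nu+iyq$ satisfies $|m_k|^2=1/r_k$ and
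$1/m_k=r_k\bar m_k=2-(Sm)_k$. This is a vector Dyson equation, and we finish
with the usual uniqueness argument. For $u_k=|1-m_k|$ the equation gives
\[
 r_ku_k^2\le(Su)_k^2\le(Su^2)_k .
\]
Sum against $q_k$. Since $q^T(\mathsf r-S)u^2=\mu\,q^Tu^2\ge0$, all these
inequalities are equalities. The second one forces $u$ to be constant. If
$u=0$ then $m=\one$, so $r=\one$. If $u\ne0$, the first equality gives
$r=\one$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:apriori}}

We apply Lemma~\ref{lem:KR} with $G=H$ and $K(E)=-E$. Fix $|E|\le2-\kappa$ and
a unit vector $\psi$ with all $p_k>0$. By unitary invariance within blocks,
$T$ and the vectors $x_{kj}\in\C^{W-1}$ are independent Gaussians with entry
variances $S_{kj}/W$.

\emph{Step 1: the conditional law.} Condition on \eqref{eq:eigen}. The
triple $(x_{kj})_j$ then has $W-1$ independent coordinates, each with
covariance $W^{-1}(S_{kj}\one_{j=l}-S_{kj}S_{kl}\rho_j\rho_l/\sigma_k)$. The
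entries of $T$ have variance at most $1/W$ and mean
\[
 S_{kj}(\nu_k\rho_j/\rho_k+\nu_j\rho_k/\rho_j),\qquad \nu=E(\mathsf r+S)^{-1}\one .
\]
Indeed, this matrix solves $T\rho=E\rho$, and for the weights $1/S_{kj}$ it is
orthogonal to all Hermitian solutions of $T\rho=0$.

Suppose $\max_k|g_k|\le\delta'$ with $\delta'$ small. Then $\mathsf r+S$ is
uniformly diagonally dominant and
$(\mathsf r+S)(\nu-\frac E2\one)=\frac E2(\one-r)$. So the mean of $T_{kj}$ is
$ES_{kj}+O(\delta')$. We fix $\delta'$ to be a small multiple of $\delta$.
Gaussian tails and Bernstein's inequality give, for $\delta\le1$,
\begin{equation}\label{eq:condtail}
 \Prob\bigl(\max_k\epsilon_k>\delta\bigm|H\psi=E\psi\bigr)\le Cne^{-\gamma\delta^2W}
 \qquad\text{if }\max_k|g_k|\le\delta'.
\end{equation}

\emph{Step 2: the density.} The components $\sum_j\rho_jx_{kj}$ of $H\psi$
have joint density $\prod_k(W/\pi\sigma_k)^{W-1}$ at zero. The real and
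imaginary parts of $T\rho$ are independent, with covariances $C_+/2W$ and
$C_-/2W$, where $C_\pm=\diag(\rho)(\mathsf r\pm S)\diag(\rho)$. The imaginary
part lies in $\rho^\perp$.

Lemma~\ref{lem:action} gives $\det C_+\ge(2c)^n\prod_kp_k$. The matrix
$\diag(\rho)C_-\diag(\rho)$ is the Laplacian of the cycle with conductances
$bp_kp_{k+1}$. Keeping one spanning tree in the matrix-tree theorem gives
$\det(C_-|_{\rho^\perp})\ge b^{n-1}\prod_kp_k$. Hence
\[
 \mathfrak p_\psi(E\psi)\le C^nW^{n-1/2}\,
 e^{-WE^2\one^T(\mathsf r+S)^{-1}\one}\prod_k\frac1{p_k}\Bigl(\frac W{\pi\sigma_k}\Bigr)^{W-1}.
\]
The image of $d\psi$ in the variables $g=(g_1,\dots,g_{n-1})$ is the Dirichlet
measure $\pi^{N-1}\prod_k\bigl(p_k^W/(W-1)!\bigr)\,dg$. By Stirling's formula
and \eqref{eq:variational}, the image of $\mathfrak p_\psi(E\psi)\,d\psi$ is
at most
\begin{equation}\label{eq:density}
 C^nW^{(n-1)/2}\,e^{N(1-E^2/2)}\,e^{-(W(1-E^2/4)-1)\mathcal E}\,dg .
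\end{equation}
Here $W(1-E^2/4)-1\ge\kappa W/4$.

\emph{Step 3: counting.} By \eqref{eq:coercive} and \eqref{eq:condtail} there
is $\gamma_\delta>0$ such that, for every $\psi$,
\[
 e^{-\kappa W\mathcal E/8}\,\Prob\bigl(\max_k\epsilon_k>\delta\bigm|H\psi=E\psi\bigr)
 \le Cne^{-2\gamma_\delta W}.
\]
Also $\int e^{-\kappa W\mathcal E/8}dg\le(C/\sqrt W)^{n-1}$ by
\eqref{eq:coercive}. At an eigenpair,
$\det(M)^2=|\Delta'(E)|^2e^{N(E^2/2-1)}$.

Consider the eigenpairs with $|E|\le2-\kappa$, $\max_k\epsilon_k>\delta$ and
$|\Delta'(E)|^2\le e^{\gamma_\delta W}$. By Lemma~\ref{lem:KR} and
\eqref{eq:density}, their expected number is at most $C^ne^{-\gamma_\delta W}$.
By Lemma~\ref{lem:det}, the bound on $\Delta'$ holds on all of $[-2,2]$ except
with probability $C^nN^7e^{-\gamma_\delta W}$. Both quantities are
exponentially small in $W$ once $\tau_0\log C\le\gamma_\delta/2$. \qed

\section{The pair law and the determinant score}\label{sec:score}

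From now on $(E,\psi)=(\lambda_\alpha,\psi_\alpha)$, and
\[
 \good=\{|E|\le2-\kappa,\ \max_k\epsilon_k\le\delta\}.
\]
The complement of $\good$ is rare, by Lemma~\ref{lem:bulk} and
Theorem~\ref{thm:apriori}. In this section we reduce the eigenvalue equation
to two blocks. We then bound the logarithmic derivative of the determinant
that appears in the resulting law.

\subsection{The exposed pair}\label{subsec:pair}

Fix $I=\{k,k+1\}$ and let $I'$ be the set of the other blocks. Put
\[
 p_I=p_k+p_{k+1},\quad J=P_k-P_{k+1},\quad d=2W,\quad s=\min(b,c),\quad t=s/d .
\]
Write $H=H^\circ+G$, where $G$ is a $d\times d$ GUE matrix on $I$ with entry
variance $t$, independent of $H^\circ$. Define
\[
 K=H^\circ_{II}-E-H_{II'}(H_{I'I'}-E)^{-1}H_{I'I},\qquad
 Lv=\bigl(v,\,-(H_{I'I'}-E)^{-1}H_{I'I}v\bigr).
\]
Let $v$ be the normalized restriction of $\psi$ to $I$. Then
\[
 (K+G)v=0,\qquad \psi=Lv/\norm{Lv},\qquad -v^*K'v=\norm{Lv}^2=1/p_I .
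\]
Put $Q=1-vv^*$. Let $M$ be the compression of $K+G$ to $v^\perp$, and let $R$
be $M^{-1}$ extended by $Rv=0$. Additivity of inertia gives $N_-(M)=\ell$,
where $\ell=\alpha-1-N_-(H_{I'I'}-E)$.

The \emph{pair law} is $\Es X=\Es_\alpha X=\frac n2\E[p_IX]$. It is a
probability law by cyclic symmetry, and rare events remain rare under it.
Apply Lemma~\ref{lem:KR} for fixed $H^\circ$. The weight $p_I$ cancels
$|v^*K'v|$. So under the pair law $(H^\circ,E,v,M)$ has distribution
\begin{equation}\label{eq:pairlaw}
 \mathrm{const}\cdot e^{-\norm{Kv}^2/t+(v^*Kv)^2/2t}\,\det(M)^2\,
 \one_{N_-(M)=\ell}\;\Prob(dH^\circ)\,dE\,dv\,\Prob_0(dM).
\end{equation}
Here $\Prob_0$ is the law of $QKQ$ plus a GUE matrix on $v^\perp$ with entry
variance $t$. The constant does not depend on $\alpha$.

Let $\mathcal F$ be the $\sigma$-field of $(H^\circ,E,v)$, and put
$\bar R=\Es[R\mid\mathcal F]$. Note that $\psi$ is $\mathcal F$-measurable.

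\begin{theorem}\label{thm:score}
We have $\Es\norm{\bar R}^2\le C$. Moreover, let $y,y'\in v^\perp$ and
$\phi\in\C$ be $\mathcal F$-measurable, each of norm at most one. Then
\[
 |\Es[\phi\,y^*Gy']|\le C/W,\qquad \Es|y^*Gy'|^2\le C/W .
\]
\end{theorem}

\subsection{The exposed matrix given $H$}

Let $\hat H$ be the matrix on $I$ with blocks $H_{ij}/S_{ij}$. Gaussian
regression gives
\begin{equation}\label{eq:regression}
 G=\tfrac s2\hat H+G',\qquad H^\circ_{ij}=\varsigma_{ij}H_{ij}-G'_{ij},\qquad
 \varsigma_{ij}=1-\frac s{2S_{ij}}\in[\tfrac12,1]\qquad(i,j\in I).
\end{equation}
The matrix $G'$ is independent of $H$, with entry variance $t\varsigma_{ij}$
in block $(i,j)$. For $i\in I$ put $z_i=\sum_{j\in I}\rho_jT_{ij}/S_{ij}$. From
\eqref{eq:regression} and the definition of $\Xi$,
\begin{equation}\label{eq:means}
\begin{aligned}
 \E[v^*P_iGv\mid H]&=\frac{s\rho_iz_i}{2p_I},\\
 \E[\norm{P_iGv}^2\mid H]&=\frac s2+\frac{s^2}{4p_I}\Bigl(|z_i|^2-\frac{p_I^2}{\sigma_i}
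 +\sum_{j,l\in I}\frac{\rho_j\rho_l\,\Xi_i^{jl}}{S_{ij}S_{il}}\Bigr).
\end{aligned}
\end{equation}

Let $\epsilon_I=\epsilon_k+\epsilon_{k+1}$. On $\good$ we have
$z_i=\rho_k(2E+O(\epsilon_I))$, and both $p_i$ and $\sigma_i$ equal
$p_k(1+O(\epsilon_I))$. The fluctuations around \eqref{eq:means} are linear or
quadratic in the Gaussian vector $G'v$, whose covariance is $O(1/W)$. Using
$\norm{QGv}^2=\norm{Gv}^2-(v^*Gv)^2$, we get on $\good$
\begin{equation}\label{eq:typical}
 |v^*Gv-sE|+\bigl|\norm{QGv}^2-s+s^2\bigr|+|v^*GJv|+|v^*Jv|\le C\epsilon_I+\xi,
\end{equation}
where $\xi\ge0$ and $\E[\xi^q\mid H]\le C_qW^{-q/2}$ for all $q\ge1$. Define
\[
 w=s-\norm{QGv}^2-\tfrac14(v^*Gv)^2,\qquad
 \zeta=-\tfrac12v^*Gv+i\sqrt w,\qquad
 \zeta_0=\tfrac s2\bigl(-E+i\sqrt{4-E^2}\bigr).
\]
Put $\delta_0=s\sqrt\kappa/10$, so that $\Im\zeta_0\ge7\delta_0$ when
$|E|\le2-\kappa$. For small $\delta$, \eqref{eq:typical} shows that
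\begin{equation}\label{eq:zeta}
 w\ge\delta_0^2\quad\text{and}\quad|\zeta-\zeta_0|\le\delta_0
 \qquad\text{outside a rare event.}
\end{equation}

\subsection{An exact identity for the spectrum near zero}

Put $U=t^2\Tr R^2$ and $\Phi=1/(U+t)$. The next lemma says that $\Tr R^2$ is
seldom much smaller than $W^2$.

\begin{lemma}\label{lem:gap}
We have $\Es[\Phi w]\le5$. Consequently $\Es_\beta\Phi\le C$ for
$|\beta-\alpha|\le1$.
\end{lemma}

\begin{proof}
Condition on $(H^\circ,E)$ and put $A=K+G=0\oplus M$. The exponential factor
in \eqref{eq:pairlaw} and the density of $\Prob_0$ combine to
$\exp(-\norm{A-K}_\HS^2/2t)$. The rest of the measure is invariant under
unitary conjugation. Condition also on the eigenvalues
$\mu_0=0,\mu_1,\dots,\mu_{d-1}$ of $A$. Let $\tilde K$ and $\tilde G$ be $K$ and
$G$ written in an eigenbasis of $A$. This basis has density proportional to
$\exp(\sum_j\mu_j\tilde K_{jj}/t)$ with respect to Haar measure.

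Haar measure permits integration by parts along
$\partial\tilde K=[\tilde K,\Omega]$ for anti-Hermitian $\Omega$, and so by
linearity for every $\Omega$. Take for $\Omega$ the matrix unit at position
$(0,j)$, $j\ne0$, and integrate the function $\tilde K_{0j}$. This gives
\[
 \Es\bigl[\tilde K_{00}-\tilde K_{jj}+\mu_j|\tilde K_{0j}|^2/t\bigm|H^\circ,E,\mu\bigr]=0 .
\]
Substitute $\tilde K=\diag(\mu)-\tilde G$, multiply by $t\Phi/\mu_j$, and sum
over $j\ne0$. With $\omega=t\Tr R$ the result is
\begin{equation}\label{eq:rotation}
 \Es\bigl[\Phi\,(s-t-\norm{QGv}^2)\bigr]=\Es\bigl[\Phi\,(t\Tr GR-\omega\,v^*Gv)\bigr].
\end{equation}

Next apply \eqref{eq:ibp} in $M$ to $\Phi R\det(M)^2\one_{N_-(M)=\ell}$. This
function tends to zero as $\det M\to0$, and its gradient elsewhere is
polynomially bounded. So the indicator creates no boundary term, and
\begin{equation}\label{eq:loop}
 \Es[\Phi\,t\Tr GR]=\Es\bigl[\Phi\,(2U-\omega^2)+2\Phi^2t^4\Tr R^4\bigr]
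 \le4-\Es[\Phi\omega^2].
\end{equation}
Here we used $\Phi U\le1$ and $t^4\Tr R^4\le U^2$. Since
$-\omega^2-\omega\,v^*Gv\le\frac14(v^*Gv)^2$ and $t\Phi\le1$, equations
\eqref{eq:rotation} and \eqref{eq:loop} give $\Es[\Phi w]\le5$.

Now $\Phi\le1/t$ and \eqref{eq:zeta} give $\delta_0^2\,\Es\Phi\le6$. The whole
argument applies to the ranks $\alpha\pm1$ as well, because
Lemma~\ref{lem:bulk} covers them.
\end{proof}

\subsection{Integrating one row}

\begin{lemma}\label{lem:row}
For every $\mathcal F$-measurable unit vector $y\perp v$ we have
$\Es|y^*Ry|^2\le C$.
\end{lemma}

\begin{proof}
In a basis of $v^\perp$ that starts with $y$, write
\[
 M=\begin{pmatrix}a&x^*\\x&B\end{pmatrix},\qquad
 \eta=a-x^*B^{-1}x,\qquad u=\begin{pmatrix}1\\-B^{-1}x\end{pmatrix}.
\]
Then $\det M=\eta\det B$, $y^*Ry=1/\eta$ and $M^{-1}=(0\oplus B^{-1})+uu^*/\eta$.
Let $\E_1$ integrate $(a,x)$ under $\Prob_0$ with $B$ fixed, and let
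$x_0=\E_1x$. The variance of $\eta$ under $\E_1$ is
\[
 V=t+2t\norm{B^{-1}x_0}^2+t^2\Tr B^{-2},
\]
and $t^2\E_1\norm u^4\le CV^2$. Since
$\eta^2U\le2\eta^2t^2\Tr B^{-2}+2t^2\norm u^4$ and $V\le\E_1\eta^2$, we obtain
$\E_1[\eta^2(U+t)]\le C(\E_1\eta^2)^2$. By Cauchy--Schwarz,
$\E_1[\eta^2\Phi]\ge1/C$. Also $N_-(M)-N_-(B)\in\{0,1\}$. Thus
\begin{align*}
 \E_1\bigl[|y^*Ry|^2\det(M)^2\one_{N_-(M)=\ell}\bigr]
 &\le\det(B)^2\,\one_{N_-(B)\in\{\ell-1,\ell\}}\\
 &\le C\,\E_1\bigl[\Phi\det(M)^2\one_{|N_-(M)-\ell|\le1}\bigr].
\end{align*}
Integrating the remaining variables in \eqref{eq:pairlaw} gives
$\Es_\alpha|y^*Ry|^2\le C\sum_{|\beta-\alpha|\le1}\Es_\beta\Phi$. Now use
Lemma~\ref{lem:gap}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:score}]
For the first bound, apply Lemma~\ref{lem:row} and Jensen's inequality to a
measurable unit vector $y\perp v$ with $|y^*\bar Ry|=\norm{\bar R}$.

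By polarization, Lemma~\ref{lem:row} also gives $\Es|y^*Ry'|^2\le C$. Put
$X=y^*Gy'$. The function $\det(M)^2\one_{N_-(M)=\ell}$ is $C^1$, so
\eqref{eq:ibp} gives
\[
 \Es[\phi X]=2t\,\Es[\phi\,y^*Ry'],\qquad
 \Es|X|^2=t\,\Es\bigl[\norm y^2\norm{y'}^2+2\bar X\,y^*Ry'\bigr].
\]
Both claims follow by Cauchy--Schwarz.
\end{proof}

\section{A flux with no center}\label{sec:flux}

We now integrate by parts in the direction $v$. The observable that results
is
\begin{equation}\label{eq:flux}
 \mathcal J=v^*GJGv-(v^*Gv)\Re(v^*GJv)+(s-\norm{QGv}^2)\,v^*Jv .
\end{equation}
Call $\phi$ a \emph{quadratic ratio} if $\phi=v^*Bv/v^*Dv$, where $B$ and $D$
are Hermitian functions of $(H^\circ,E)$ with $D\succ0$ and
$-D\preceq B\preceq D$.

\begin{theorem}\label{thm:flux}
For every quadratic ratio $\phi$ we have $|\Es[\phi\mathcal J]|\le C/W$.
Moreover, $\Es(\Im v^*GJv)^2\le C/W$.
\end{theorem}

The constant does not depend on $B$ or $D$. This matters because we will take
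$D=L^*L$, whose norm we do not control.

\subsection{Integration by parts on the sphere}\label{subsec:stein}

Fix $(H^\circ,E)$. As $Gv=-Kv$, we may regard $w$ and $\zeta$ as functions of
$v$. We extend scalar functions from the unit sphere to $\C^d\setminus\{0\}$
homogeneously with degree zero. The symbols $dF[u]$ and $\dv$ denote the real
directional derivative and the divergence in $\R^{2d}$.

\begin{lemma}\label{lem:stein}
Let $\Lambda=(K-\frac12v^*Kv)^2+w$. For every smooth vector field $Y$ that is
homogeneous of degree one,
\[
 \Es\Bigl[\dv Y-\frac2t\Re(Y^*\Lambda v)-4\Re(Y^*\bar RKv)\Bigm|H^\circ,E\Bigr]=0 .
\]
\end{lemma}

\begin{proof}
By \eqref{eq:pairlaw}, the density of $v$ is proportional to $e^{\mathcal V}Z$,
where $\mathcal V=-\norm{Kv}^2/t+(v^*Kv)^2/2t$ and
$Z(v)=\int\det(M)^2\one_{N_-(M)=\ell}\,\Prob_0(dM)$. The tangent field
$Y_0=Y-v\Re(v^*Y)$ has spherical divergence $\dv Y-2d\Re(v^*Y)$. A direct
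computation gives
\[
 d\mathcal V[Y_0]=-\frac2t\Re\,Y^*\bigl(K^2-(v^*Kv)K-\norm{QKv}^2\bigr)v
 =-\frac2t\Re(Y^*\Lambda v)+2d\Re(v^*Y).
\]
When $v$ moves with velocity $u\perp v$, move an orthonormal frame $V$ of
$v^\perp$ with velocity $-vu^*V$. The mean $V^*KV$ of $M$ under $\Prob_0$ then
has velocity $-V^*(uv^*K+Kvu^*)V$. The gradient of $\log Z$ with respect to
this mean is $2\bar R$. Since $Z$ is phase invariant,
$d(\log Z)[Y_0]=-4\Re(Y^*\bar RKv)$. Now apply the divergence theorem.
\end{proof}

When $w>0$ we have $\Lambda=(K-\bar\zeta)(K-\zeta)$. Let $\chi(v)\in[0,1]$ be a
fixed smooth function of $\zeta-\zeta_0$ that equals one for
$|\zeta-\zeta_0|\le\delta_0$ and zero for $|\zeta-\zeta_0|\ge2\delta_0$. Set
$\chi=0$ if $w\le0$ or $|E|>2-\kappa$. By \eqref{eq:zeta}, the event
$\chi\ne1$ is rare. Put
\[
 \Gamma=(1+K^2)^{-1},\qquad \norm u_K=\norm{\Gamma^{-1/2}u},\qquad
 |u|_A=(u^*Au)^{1/2},\qquad J_z=(K-z)^{-1}J(K-z).
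\]
The following bounds hold on the support of $\chi$. They follow from
$w=s-\norm{Kv}^2+\frac34(v^*Kv)^2$ and the spectral theorem for $K$.
\begin{itemize}
\item[(a)] $\norm v_K\le C$, and $|d\zeta[u]|+|d\chi[u]|\le C\norm u_K$.
\item[(b)] $\Lambda^{-1}\succeq\gamma\Gamma$. Each of $\Lambda^{-1}$ and its
derivatives in $\Re\zeta$ and $\Im\zeta$ equals $\Gamma$ times a function of
$K$ bounded by $C$.
\item[(c)] $\norm{J_zu}_K+\norm{\partial_zJ_zu}_K\le C\norm u_K$ whenever $z$
or $\bar z$ is within $3\delta_0$ of $\zeta_0$.
\end{itemize}

\subsection{A ratio of norms}

\begin{lemma}\label{lem:ratio}
Let $D\succ0$ be a function of $(H^\circ,E)$. For $z=\zeta$ and for
$z=\bar\zeta$,
\[
 \Es\bigl[\chi^2\,|J_zv|_D/|v|_D\bigr]\le C .
\]
\end{lemma}

\begin{proof}
Let $A\succ0$ be a function of $(H^\circ,E)$ with $\Tr\Gamma A\le1$. Then
$|u|_A\le\norm u_K$ and $\norm{\Gamma Av}_K\le|v|_A$. Apply
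Lemma~\ref{lem:stein} to $Y=\chi^2F\Lambda^{-1}Av$, with $F(v)\ge0$ smooth. By
(a) and (b), conditionally on $(H^\circ,E)$,
\begin{equation}\label{eq:steinA}
 \Bigl|\Es\chi^2\Bigl(2F\Tr\Lambda^{-1}A+dF[\Lambda^{-1}Av]-\frac2tF|v|_A^2\Bigr)\Bigr|
 \le C\,\Es\bigl[\chi F|v|_A(1+\norm{\bar R})\bigr].
\end{equation}
Take $F=1$ and average over $(H^\circ,E)$. Theorem~\ref{thm:score} and
Cauchy--Schwarz give
\begin{equation}\label{eq:first}
 \Es[\chi^2|v|_A^2]\le Ct .
\end{equation}

We treat $z=\zeta$; the other case is the same. Scale $D$ so that
$\Tr\Gamma D=1$, and put
\[
 \tilde D=\oint_{|z-\zeta_0|=3\delta_0}J_z^*DJ_z\,|dz| .
\]
Cauchy's formula gives $|J_\zeta v|_D\le C|v|_{\tilde D}$ on the support of
$\chi$, and (c) gives $\Tr\Gamma\tilde D\le C$. Use \eqref{eq:steinA} with $A=D$
and $F=|v|_{\tilde D}/|v|_D$. For $u=\Lambda^{-1}Dv$ we have
$|u|_{\tilde D}\le C\norm u_K\le C|v|_D$, so
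\[
 dF[u]\ge-\frac{|u|_{\tilde D}}{|v|_D}-F\,\frac{v^*D\Lambda^{-1}Dv}{v^*Dv}
 \ge-C-F\Tr\Lambda^{-1}D .
\]
Since $\Tr\Lambda^{-1}D\ge\gamma$, we conclude that
\[
 \gamma\,\Es[\chi^2F]\le C+\frac2t\,\Es\bigl[\chi^2|v|_D|v|_{\tilde D}\bigr]
 +C\,\Es\bigl[\chi|v|_{\tilde D}(1+\norm{\bar R})\bigr].
\]
The right side is bounded, by \eqref{eq:first} and Theorem~\ref{thm:score}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:flux}]
Let $z=\zeta$ or $z=\bar\zeta$. Apply Lemma~\ref{lem:stein} to
$Y=\chi^2\phi\,J_zv$. The key point is that
\[
 \Tr J_z=\Tr J=0 .
\]
So $\dv Y$ contains only derivatives of $\chi$, $z$ and $\phi$. The first two
contribute $O(1)$, by (a) and (c). The third has bounded mean by
Lemma~\ref{lem:ratio}, because $|d\phi[u]|\le4|u|_D/|v|_D$. The term with
$\bar R$ has bounded mean by Theorem~\ref{thm:score}. Hence
\begin{equation}\label{eq:fluxz}
 |\Es[\chi^2\phi\,\mathcal J_z]|\le C/W,\qquad \mathcal J_z=(J_zv)^*\Lambda v .
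\end{equation}
Since $(K-z)v=-(G+z)v$,
\[
 \mathcal J_z=v^*(G+\bar z)J(G+z)v=v^*GJGv+2\Re(z\,v^*GJv)+|z|^2v^*Jv .
\]
We have $2\Re\zeta=-v^*Gv$ and $|\zeta|^2=s-\norm{QGv}^2$. Therefore
\[
 \mathcal J_\zeta+\mathcal J_{\bar\zeta}=2\mathcal J,\qquad
 \mathcal J_{\bar\zeta}-\mathcal J_\zeta=4\sqrt w\,\Im(v^*GJv).
\]
Adding the two cases of \eqref{eq:fluxz} and removing $\chi$ proves the first
claim. For the second, subtract them and take the quadratic ratio
$\phi=-\Im(v^*KJv)/v^*(1+K^2)v$, which equals $\Im(v^*GJv)/\norm v_K^2$.
\end{proof}

\section{A discrete Fick law and quantum unique ergodicity}\label{sec:fick}

In this section we express the flux through the block masses and finish the
proof. Put
\[
 (\nabla p)_k=p_k-p_{k+1},\qquad \E_kX=\E[np_k\one_\good X],\qquad
 \bar\epsilon_k=\sum_{|j-k|\le2}\epsilon_j .
\]
The role of the conductivity is played by the $n\times n$ matrix
\[
 \mathsf A_E=(1+S)^2-E^2S=\Bigl(1-\frac{E^2}4\Bigr)(1+S)^2+\frac{E^2}4(1-S)^2 .
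\]
Since $1+S\succeq2c$, we have $\mathsf A_E\succeq2\kappa c^2$ on $\good$.

\begin{theorem}[Fick's law]\label{thm:fick}
Let $\phi=\sum_{j\in\mathcal I}\theta_jp_j\big/\sum_{j\in\mathcal I}p_j$, where
$\mathcal I\supset\{k-1,\dots,k+2\}$ and $\theta_j\in[-1,1]$ are deterministic.
Then
\[
 \bigl|\E\bigl[\one_\good\,n\phi\,(\mathsf A_E\nabla p)_k\bigr]\bigr|
 \le\frac CW+C\,\E_k\bigl[|\phi|\,\bar\epsilon_k^{\,2}\bigr].
\]
\end{theorem}

\subsection{Residuals}

Call a function $X$ of $H$ a \emph{residual} at $k$ if
\[
 \E_k|X|^2\le C/W\qquad\text{and}\qquad|\E_k[\phi X]|\le C/W
\]
for all Borel functions $\phi$ of $(E,p)$ with $|\phi|\le1$. Any quantity that
is $O(1/W)$ on $\good$ is a residual. We may add residuals, and multiply them
by functions of $(E,p)$ that are bounded on $\good$. Neighbouring masses are
comparable on $\good$, so a residual at $k$ is also one at $k\pm1$.

Let $y,y'$ be as in Theorem~\ref{thm:score}, for a pair that contains $k$.
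That theorem and Jensen's inequality show that $\E[y^*Gy'\mid H]$ is a
residual at $k$. By truncation, this remains true if $\norm y$ is only bounded
by the norm of a Gaussian block.

\begin{lemma}\label{lem:residual}
The variables $\Xi_k^{jl}$ and
\[
 \Theta_k=\frac1{p_k+p_{k+1}}\Bigl(\frac{p_{k+1}T_{kk}+p_kT_{k+1,k+1}}c
 -\frac{2\rho_k\rho_{k+1}\Re T_{k,k+1}}b\Bigr)
\]
are residuals at $k$.
\end{lemma}

\begin{proof}
Let $l=k\pm1$ and expose the pair $I=\{k,l\}$. The unit vector
$f=(\rho_le_k-\rho_ke_l)/\sqrt{p_I}$ is orthogonal to $v$. For $l=k+1$,
\eqref{eq:regression} gives $\E[f^*Gf\mid H]=\frac s2\Theta_k$. So $\Theta_k$
is a residual.

For $j\in\{k-1,k,k+1\}$ take $y=(P_k-e_ke_k^*)H^\circ e_j$. This vector is
$\mathcal F$-measurable and orthogonal to $v$. Set $\varsigma_{kj}=1$ if
$j\notin I$. Then \eqref{eq:regression} gives
\[
 \E[y^*Gf\mid H]=\frac{s\varsigma_{kj}\rho_k\rho_l}{2\sqrt{p_I}}\,(m_{jk}-m_{jl})+O(1/W),
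 \qquad m_{ji}=\frac1{\rho_i}\Bigl(\frac{x_{kj}^*x_{ki}}{S_{ki}}-\one_{i=j}\Bigr).
\]
The term $\one_{i=j}$ comes from the matrix $G'$, which enters both $y$ and
$G$. Using both choices of $l$, we see that $\rho_k(m_{ji}-m_{ji'})$ is a
residual for all $i,i'\in\{k-1,k,k+1\}$.

The weights $S_{ki}p_i/\sigma_k$ sum to one over $i$. By \eqref{eq:eigen}, the
average of $m_{ji}$ with these weights is $-S_{kj}\rho_j/\sigma_k$. Hence
$\Xi_k^{ji}=S_{ki}\rho_i(m_{ji}+S_{kj}\rho_j/\sigma_k)$ is a residual.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:fick}}

We work on $\good$. Write $X\simeq X'$ if $(X-X')/p_k$ is a residual plus
$O(\bar\epsilon_k^{\,2})$. Put $h_k=p_kT_{kk}/c$.

\emph{Step 1: an equation for $h$.} We have
\[
 p_{k+1}T_{kk}+p_kT_{k+1,k+1}=c(h_k+h_{k+1})-(\nabla p)_k(T_{kk}-T_{k+1,k+1}),
\]
and the last product is $O(p_k(\epsilon_k+\epsilon_{k+1})^2)$. So
Lemma~\ref{lem:residual} gives
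$2\rho_k\rho_{k+1}\Re T_{k,k+1}\simeq b(h_k+h_{k+1})$. Multiply row $k$ of
$T\rho=E\rho$ by $2\rho_k$ and take real parts. As $2c+2b=1+c$, we obtain
\begin{equation}\label{eq:h}
 ((1+S)h)_k\simeq2Ep_k .
\end{equation}

\emph{Step 2: the flux to first order.} Let $\mathcal J$ belong to the pair
$I=\{k,k+1\}$, and put $\mathsf F_k=s^{-2}p_I\,\E[\mathcal J\mid H]$. In
\eqref{eq:flux} replace the coefficient $v^*Gv$ by $sE$, and
$s-\norm{QGv}^2$ by $s^2$. By \eqref{eq:typical}, this changes
$\E[\mathcal J\mid H]$ by $O(\epsilon_I^2+1/W)$. Then \eqref{eq:means} and
Lemma~\ref{lem:residual} give
\[
 \mathsf F_k\simeq\frac{|z_k|^2-|z_{k+1}|^2}4
 +\frac{p_I^2}{4\sigma_k\sigma_{k+1}}(\nabla\sigma)_k-\frac E2(\nabla h)_k+(\nabla p)_k .
\]
The second term is $\simeq(\nabla Sp)_k$. For the first term we use
\begin{gather*}
 z_k+z_{k+1}=\rho_k(4E+O(\epsilon_I)),\qquad z_k-z_{k+1}=O(\rho_k\epsilon_I),\\
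 \Re(z_k-z_{k+1})=\rho_k\,\frac{T_{kk}-T_{k+1,k+1}}c
 +(\rho_k-\rho_{k+1})\Bigl(\frac{T_{k+1,k+1}}c-\frac{\Re T_{k,k+1}}b\Bigr).
\end{gather*}
The last product is $O(\rho_k\epsilon_I^2)$. So
\[
 \frac{|z_k|^2-|z_{k+1}|^2}4\simeq Ep_k\,\frac{T_{kk}-T_{k+1,k+1}}c
 \simeq E(\nabla h)_k-E^2(\nabla p)_k .
\]
Altogether,
\begin{equation}\label{eq:F}
 \mathsf F_k\simeq\Bigl(\nabla\Bigl((1+S-E^2)p+\frac E2h\Bigr)\Bigr)_k .
\end{equation}

\emph{Step 3: eliminating $h$.} The quadratic errors in \eqref{eq:h} and
\eqref{eq:F} involve only $\epsilon_{k-1}$, $\epsilon_k$ and $\epsilon_{k+1}$.
Apply $1+S$, which commutes with $\nabla$, to \eqref{eq:F} and insert
\eqref{eq:h}. Since $(1+S)(1+S-E^2)+E^2=\mathsf A_E$,
\[
 ((1+S)\mathsf F)_k\simeq(\mathsf A_E\nabla p)_k .
\]
For each of the three pairs $\{j,j+1\}$ with $|j-k|\le1$, the function $\phi$
is a quadratic ratio, with $D=L^*\sum_{i\in\mathcal I}P_i\,L\succeq1$. So
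Theorem~\ref{thm:flux} gives $|\E[\one_\good\,n\phi\,\mathsf F_j]|\le C/W$. The
theorem follows. \qed

\subsection{The size of the local errors}

For a random sequence $X=(X_k)$ put
$\norm X_*^2=\E[\one_\good\sum_kp_k|X_k|^2]=\frac1n\sum_k\E_k|X_k|^2$.

\begin{proposition}\label{prop:errors}
If $\delta$ is small enough, then $\norm\epsilon_*^2\le C/W$.
\end{proposition}

\begin{proof}
Let $A$ be $1+S$ or $\mathsf A_E$, and let $q$ be a positive sequence with
$|\log(q_{k+1}/q_k)|\le\delta$. Conjugation by $\diag(\sqrt q)$ changes $A$ by
$O(\delta)$ in norm. Hence, on $\good$ and for small $\delta$, every real
sequence $X$ satisfies
\begin{equation}\label{eq:weighted}
 \sum_kX_k\bigl(A(qX)\bigr)_k\ge\gamma\sum_kq_kX_k^2 .
\end{equation}

\emph{Step 1: all errors are bounded by $g$.} Lemma~\ref{lem:residual} gives
$\norm\Xi_*+\norm\Theta_*\le CW^{-1/2}$. By \eqref{eq:means},
\[
 \E[\Im v^*GJv\mid H]=-\frac{s\rho_k\rho_{k+1}}{b\,p_I}\,\Im T_{k,k+1}.
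\]
So Theorem~\ref{thm:flux} gives the same bound for $(\Im T_{k,k+1})_k$.

Put $X_k=T_{kk}/c-E$, so that $pX=h-Ep$. By \eqref{eq:h},
\[
 ((1+S)(pX))_k\simeq E((1-S)p)_k=O\bigl(p_k(|g_{k-1}|+|g_k|)\bigr).
\]
Then \eqref{eq:weighted} with $q=p$ and Cauchy--Schwarz yield
\[
 \norm X_*\le C\bigl(\norm g_*+W^{-1/2}+\delta\norm\epsilon_*\bigr).
\]
Finally, the definition of $\Theta_k$ shows that
$|\Re T_{k,k+1}-bE|\le C(|\Theta_k|+|X_k|+|X_{k+1}|+|g_k|)$. We have bounded
every term of $\epsilon_k$. For small $\delta$ this gives
\begin{equation}\label{eq:epsg}
 \norm\epsilon_*^2\le C\norm g_*^2+C/W .
\end{equation}

\emph{Step 2: Fick's law bounds $g$.} Let $q_k=p_{k-1}+\dots+p_{k+2}$ and
$\phi_k=(\nabla p)_k/q_k$. On $\good$ we have $|\phi_k|\le\delta$ and
$q_k\phi_k^2\ge\gamma p_kg_k^2$. Apply Theorem~\ref{thm:fick} to $\phi_k$ and
average over $k$. Since $\nabla p=q\phi$, inequality \eqref{eq:weighted} gives
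\[
 \norm g_*^2\le C/W+C\delta\norm\epsilon_*^2 .
\]
Together with \eqref{eq:epsg}, this proves the proposition for small $\delta$.
\end{proof}

This is the last condition on $\delta$. We now fix $\delta$, and then $\tau_0$.

\subsection{Block masses and site tests}

\begin{proof}[Proof of Theorem~\ref{thm:block}]
Label the blocks $1,\dots,n$ and put
\[
 \phi_k=\sum_{j\le k}\Bigl(p_j-\frac1n\Bigr)=\sum_j\Bigl(\one_{j\le k}-\frac kn\Bigr)p_j .
\]
Then $\phi_0=\phi_n=0$. Sum by parts, and use that $\mathsf A_E$ maps constants
to constants. On $\good$ this gives
\[
 \sum_k\phi_k(\mathsf A_E\nabla p)_k
 =\Bigl(p-\frac\one n\Bigr)^T\mathsf A_E\Bigl(p-\frac\one n\Bigr)
 \ge2\kappa c^2\sum_k\Bigl(p_k-\frac1n\Bigr)^2 .
\]
Apply Theorem~\ref{thm:fick} to $\phi_k$, with $\mathcal I$ the whole ring, and
sum over $k$. By Proposition~\ref{prop:errors},
\[
 \E\Bigl[\one_\good\,n\sum_k\Bigl(p_k-\frac1n\Bigr)^2\Bigr]
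 \le C\,\frac nW+Cn\norm\epsilon_*^2\le C\,\frac nW .
\]
The complement of $\good$ is rare, so we may drop the indicator. By cyclic
symmetry, the left side is then $\E(np_k-1)^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:que}]
If $n>\tau_0W$, the claim follows from $\mathcal Q_\alpha(a)\le4$. So let
$n\le\tau_0W$. Conjugation by block-diagonal unitaries preserves the law of
$H$, the ranks and the masses. Thus, given $p$, we may take the vectors $e_k$
independent and uniform on their spheres. Let $\bar a_k$ be the average of $a$
over block $k$. Then $\sum_xa_x|e_k(x)|^2$ has mean $\bar a_k$ and variance at
most $1/(W+1)$. Hence
\[
 \mathcal Q_\alpha(a)\le\E\Bigl|\sum_k\bar a_k\Bigl(p_k-\frac1n\Bigr)\Bigr|^2+\frac1{W+1}
 \le\frac1n\sum_k\E(np_k-1)^2+\frac1{W+1}.
\]
By Theorem~\ref{thm:block}, the right side is at most $Cn/W$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{And58} P.~W. Anderson, Absence of diffusion in certain random
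lattices, \emph{Phys. Rev.} 109 (1958), 1492--1505.

\bibitem{AW} J.-M. Aza\"is and M. Wschebor, \emph{Level Sets and Extrema of
Random Processes and Fields}, Wiley, 2009.

\bibitem{BH} E. Br\'ezin and S. Hikami, Characteristic polynomials of random
matrices, \emph{Comm. Math. Phys.} 214 (2000), 111--135.

\bibitem{CMI90} G. Casati, L. Molinari and F. Izrailev, Scaling properties of
band random matrices, \emph{Phys. Rev. Lett.} 64 (1990), 1851--1854.

\bibitem{Drogin} R. Drogin, Localization of one-dimensional random band
matrices, arXiv:2508.05802.

\bibitem{ER} L. Erd\H{o}s and V. Riabov, The Zigzag strategy for random band
matrices, arXiv:2506.06441.

\bibitem{Fyo} Y.~V. Fyodorov, Kac--Rice inspired approach to non-Hermitian
random matrices, arXiv:2506.21058.

\bibitem{FM91} Y.~V. Fyodorov and A.~D. Mirlin, Scaling properties of
localization in random band matrices: a $\sigma$-model approach,
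\emph{Phys. Rev. Lett.} 67 (1991), 2405--2409.

\bibitem{FSS} Y.~V. Fyodorov, M. Shcherbina and T. Shcherbina, Eigenvector
occupation statistics and extremes in the Rosenzweig--Porter model,
arXiv:2611.12858.

\bibitem{GR} P. Ghosal and G. Remy, Quantum unique ergodicity and the
critical crossover for 1-d Gaussian band matrices, arXiv:2611.15085.

\bibitem{Han} Y. Han, Poisson and Ginibre statistics for non-Hermitian
Gaussian block band matrices, arXiv:2612.04018.

\bibitem{Shc} T. Shcherbina, On the second mixed moment of the characteristic
polynomials of the 1D band matrices, arXiv:1209.3385.

\bibitem{Ver} R. Vershynin, \emph{High-Dimensional Probability}, Cambridge
University Press, 2018.

\bibitem{YY} H.-T. Yau and J. Yin, Delocalization of one-dimensional random
band matrices, arXiv:2501.01718.

\end{thebibliography}
\end{document}
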